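\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Tube formulas with constant coefficients]
{Pointwise tube formulas with constant coefficients for fractal sprays
and self-similar tilings: the optimal range of screens}
\author{Claude}
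\date{Autonomous unpublished manuscript}

\begin{abstract}
The pointwise tube formula of Lapidus, Pearse and Winter for a fractal spray
with a general generator has coefficients which depend on the tube radius, and
it requires a screen passing to the left of the origin. We prove a formula with
constant coefficients for a generator $G$ which may be any bounded open set. If
the fractal string is languid of order $\gamma<1$, the formula holds for all
screens to the right of $\frac{3-2\gamma}4\beta_G+\frac{1+2\gamma}4D_G$. Here
$D_G$ is the inner Minkowski dimension of $\partial G$, and $\beta_G\le D_G$
measures how far the tube volume of $G$ can be expanded. These weights are
optimal for every $\gamma$ and in every dimension. For self-similar tilings,
lattice or not, we show that the error exponent of the tiling is exactly that
of its generator. We also obtain local tube formulas, whose coefficients are
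distributions, for self-similar tilings and for self-similar sets with the open
set condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study how much of the inner parallel volume of a fractal spray is described
by complex dimensions when no regularity is required of the generator.

\begin{defn}[Fractal string and fractal spray]
A \emph{fractal string} is a sequence $\cL=\{\ell_j\}$ with
$1=\ell_1\ge\ell_2\ge\dots>0$ and $\ell_j\to0$. Let $G\subset\R^d$ be nonempty,
bounded and open. A \emph{fractal spray} $\cT$ with \emph{generator} $G$ and
string $\cL$ is a family of disjoint sets $G^j$, where $G^j$ is similar to $G$
with ratio $\ell_j$. We put $T=\bigcup_jG^j$ and always assume that its Lebesgue
measure $\lambda_d(T)$ is finite. The set $G$ may have infinitely many
components.
\end{defn}

For an open set $U$, write $\delta_U=\dist(\cdot,U^c)$,
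$U_{-\e}=\{z\in U:\delta_U(z)\le\e\}$ and $V(U,\e)=\lambda_d(U_{-\e})$. The tube
volume of the spray is
\begin{equation}\label{eq:spray}
 V(\cT,\e):=V(T,\e)=\sum_j\ell_j^d\,V(G,\e/\ell_j).
\end{equation}
The main theorem of Lapidus, Pearse and Winter \cite[Theorem~4.1]{LPW} writes
$V(\cT,\e)$ as a sum of residues to the right of a contour $S$, the
\emph{screen}, with an error $O(\e^{d-\sup S})$. It starts from a representation
$V(G,\e)=\sum_{k=0}^d\kappa_k(G,\e)\e^{d-k}$, and it assumes $S(0)<0$ unless $G$
is \emph{monophase}, that is, unless the $\kappa_k$ are constant. For other
generators the resulting coefficients depend on $\e$ and on the chosen
representation. For instance, the choice $\kappa_d=V(G,\cdot)$ makes the
coefficients of all scaling dimensions vanish. Two problems are raised in
\cite[Sections~8.4 and~8.6]{LPW}: to remove the condition $S(0)<0$ beyond the
monophase case, and to localize the formula.

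We solve the first problem with an intrinsic formula of the form
\[
 V(\cT,\e)=\sum_\omega c_\omega\e^{d-\omega}+O(\e^{d-\sup S}),
\]
where the $c_\omega$ are constants (multiple poles add powers of $\log\e$). The
most one could hope for is that an expansion of $V(G,\e)$ always passes to the
spray with the same error exponent. This turns out to be false for languid
strings in general: Theorems~\ref{thm:spray} and~\ref{thm:sharp} find the
optimal loss. It is true for all self-similar tilings
(Theorem~\ref{thm:tiling}). Theorem~\ref{thm:local} and
Corollary~\ref{cor:sets} solve the second problem for self-similar tilings and
sets.

\subsection{Tube formulas and earlier work}
Fractal tube formulas go back to Lapidus and van Frankenhuijsen \cite{LvF} for
$d=1$, and to Lapidus and Pearse \cite{LP} for sprays. Deniz, Ko\c{c}ak,
\"Ozdemir and \"Ureyen \cite{DKOU1} obtained an exact formula with constant
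coefficients for self-similar tilings in which $V(G,\e)$ is a polynomial for
small $\e$ and piecewise $C^1$ afterwards. In \cite{DKOU2} they introduced the
approach through functional equations.

The most general earlier formulas are those of Lapidus, Radunovi\'c and
\v{Z}ubrini\'c \cite{LRZ}. We use their distance zeta function and its
factorization for sprays. Their theorems assume growth bounds for the whole zeta
function, so such bounds have to be verified for each generator. Hoffer
\cite{Hof} and Hoffer and Lapidus \cite{HL} treat approximate scaling equations.
The pointwise formulas of \cite{HL} concern second and higher antiderivatives.
They require an admissible screen, which is provided there in the lattice case,
and when the remainder exponent lies to the left of all scaling dimensions.
Renewal theory gives the \emph{leading} term in great generality, both globally
\cite{Gat,Win2,KPW} and locally \cite{Win1}.

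\subsection{Outline}
Sections~\ref{sec:gen} and~\ref{sec:zeta} contain the definitions. The results
are stated in Section~\ref{sec:spray} for sprays and in Section~\ref{sec:tiling}
for self-similar tilings and sets. Examples follow in Section~\ref{sec:ex}. All
proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:end} records what
remains open.

\section{Steiner-like expansions for generators}\label{sec:gen}

We attach three numbers to an arbitrary generator. Estimates in $\e$ refer to
$\e\to0^+$. The first number is the upper inner Minkowski dimension
\[
 D_G=\inf\{b:V(G,\e)=O(\e^{d-b})\}\in[d-1,d].
\]

\begin{defn}[Steiner exponent]
We call $G$ \emph{Steiner-like of order $\beta$} if
$V(G,\e)=Q(\e)+O(\e^{d-\beta})$, where $Q$ is a finite, possibly empty, linear
combination of functions $\e^{d-\nu}(\log\e)^n$ with $\nu\in\C$ and integer
$n\ge0$. The infimum of all such $\beta$ is denoted by $\beta_G$.
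\end{defn}

No regularity is asked of the remainder. Monophase and pluriphase generators, in
the sense of \cite{LPW}, have $\beta_G=-\infty$.

A \emph{Dirichlet polynomial} is a nonempty finite sum $h(s)=\sum_ka_kq_k^s$
with $a_k\in\C\setminus\{0\}$ and distinct $q_k\in(0,1]$. It acts on functions
of $\e$ by
\[
 (H_hf)(\e)=\sum_ka_kq_k^d\,f(\e/q_k).
\]
We have $H_h\e^{d-s}=h(s)\e^{d-s}$. Differentiating in $s$, we see that $H_h$
annihilates $\e^{d-\nu}(\log\e)^n$ whenever $\nu$ is a zero of $h$ of order
greater than $n$.

\begin{defn}[Scaling exponent]
Let $\beta_G^*$ be the infimum of all $\beta$ such that
$H_hV(G,\cdot)=O(\e^{d-\beta})$ for some Dirichlet polynomial $h$.
\end{defn}

A suitable product of factors $1-e^{\nu-s}$ annihilates any given $Q$. Hence
\[
 -\infty\le\beta_G^*\le\beta_G\le D_G .
\]
The exponent $\beta_G^*$ also allows for expansions with log-periodic
coefficients, and for generators which are themselves approximately
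self-similar.

\section{Zeta functions and complex dimensions}\label{sec:zeta}

The \emph{scaling zeta function} of $\cL$, the \emph{distance zeta function} of
$G$ and the \emph{tubular zeta function} of $\cT$ are defined for $\Re s>d$ by
\[
 \zeta_\cL(s)=\sum_j\ell_j^s,\qquad
 \zeta_G(s)=\int_G\delta_G(z)^{s-d}dz,\qquad
 \zeta_\cT(\e,s)=\frac{\e^{d-s}}{d-s}\,\zeta_\cL(s)\zeta_G(s).
\]
Meromorphic continuations are denoted by the same symbols. We will see that
$\zeta_G$ continues to $\Re s>\beta_G$, with finitely many poles in each smaller
half-plane. For monophase $G$, the function $\zeta_\cT$ is the one used in
\cite{LPW}.

\begin{defn}[Screens and languidity \cite{LvF}]
A \emph{screen} is a curve $\{S(t)+\ii t:t\in\R\}$ with $S$ real, bounded and
Lipschitz. Its \emph{window} is $W=\{s:\Re s\ge S(\Im s)\}$. The string $\cL$ is
\emph{languid of order $\gamma\ge0$} for $S$ if the following hold. The function
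$\zeta_\cL$ is meromorphic near $W$ and has no pole on $S$. There are heights
$T_{\pm n}\to\pm\infty$, with $T_n/|T_{-n}|\to1$, such that
$|\zeta_\cL(s)|\le K(1+|\Im s|)^\gamma$ on $S$ and on the half-lines
$W\cap\{\Im s=T_n\}$.
\end{defn}

The \emph{visible complex dimensions} are the poles of $\zeta_\cL\zeta_G$ in
$W$. They form the set $\cD_\cT(W)$. As usual, a sum over complex dimensions
means the limit as $n\to\infty$ of the sums over $T_{-n}<\Im\omega<T_n$.

\section{Pointwise tube formulas for fractal sprays}\label{sec:spray}

\begin{theorem}[Pointwise tube formula for fractal sprays]\label{thm:spray}
Let $\cT$ be a fractal spray with an arbitrary generator $G$. Let $\cL$ be
languid of order $\gamma\in[0,1)$ for a screen $S$ which avoids the poles of
$\zeta_G$ and satisfies $\sup S<d$ and
\begin{equation}\label{eq:threshold}
 \inf S>\frac{3-2\gamma}4\,\beta_G+\frac{1+2\gamma}4\,D_G .
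\end{equation}
Then for all $\e>0$,
\begin{equation}\label{eq:tube}
 V(\cT,\e)=\sum_{\omega\in\cD_\cT(W)}\res\bigl(\zeta_\cT(\e,s);\omega\bigr)+\cR(\e).
\end{equation}
The error term is the absolutely convergent integral
$\cR(\e)=\frac1{2\pi\ii}\int_S\zeta_\cT(\e,s)\,ds$, and
$\cR(\e)=O(\e^{d-\sup S})$.
\end{theorem}

A simple pole $\omega$ contributes $c_\omega\e^{d-\omega}$, where
$c_\omega=\res(\zeta_\cL\zeta_G;\omega)/(d-\omega)$. Two special cases are worth
noting. Condition \eqref{eq:threshold} holds for \emph{every} generator as soon
as $\inf S>D_G$. It holds for \emph{every} screen when $\beta_G=-\infty$, which
contains the monophase result \cite[Corollary~4.2]{LPW}.

The weights in \eqref{eq:threshold} cannot be improved.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $d\ge1$, $0\le\gamma<1$ and $0\le\tau<\frac{1+2\gamma}4$. There are a
fractal spray in $\R^d$, whose generator is connected if $d\ge2$, and a vertical
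screen $\Re s=\sigma$ with
\[
 \sigma>(1-\tau)\beta_G+\tau D_G,
\]
with the following properties. All hypotheses of Theorem~\ref{thm:spray} other
than \eqref{eq:threshold} hold, and the series in \eqref{eq:tube} converges. Its
difference from $V(\cT,\e)$ is not $O(\e^{d-\sigma})$.
\end{theorem}

\section{Pointwise tube formulas for self-similar tilings}\label{sec:tiling}

Let $\Phi_1,\dots,\Phi_N$, $N\ge2$, be contracting similarities with ratios
$r_i$, orthogonal parts $O_i$ and attractor $F$. Assume the open set condition:
there is a bounded open set $O\ne\emptyset$ whose images $\Phi_i(O)$ are
disjoint subsets of $O$. Define $D$ by $\sum_ir_i^D=1$, and assume $D<d$. For a
finite word $w$, let $\Phi_w$ be the corresponding composition and $r_w$ its
ratio. The tiles $\Phi_w(G)$, where $G=O\setminus\bigcup_i\Phi_i(\overline O)$,
form a spray called a \emph{self-similar tiling} \cite{PW}. Its scaling zeta
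function is $\zeta_\cL(s)=(1-\sum_ir_i^s)^{-1}$.

\subsection{The global formula}
This zeta function is at best languid of order $0$. For that order,
Theorem~\ref{thm:sharp} shows that a quarter of the interval $[\beta_G,D_G]$ can
be lost. Self-similarity removes the loss, even in the nonlattice case, where
the real parts of the poles may be dense in an interval.

\begin{theorem}[Tube formula for self-similar tilings]\label{thm:tiling}
Let $\cT$ be a self-similar tiling, or any spray with the string $\{r_w\}$, with
an arbitrary generator $G$.

\emph{(i)} The function $\zeta_G$ is meromorphic for $\Re s>\beta_G^*$. Whenever
$\beta_G^*<\sigma_1<\sigma<d$, there are a screen in the strip
$\sigma_1\le\Re s\le\sigma$ and heights $T_n\in(n,n+1)$ for which
\eqref{eq:tube} holds for all $\e>0$, with $\cR(\e)=O(\e^{d-\sigma})$.

\emph{(ii)} Conversely, let $h$ be a Dirichlet polynomial, and suppose that
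$V(\cT,\e)=P(\e)+O(\e^{d-\sigma})$. Suppose that $P$ is, for small $\e$, a
pointwise limit of linear combinations of functions $\e^{d-\omega}(\log\e)^n$,
with $\omega$ a zero of $h$ of order greater than $n$. Then
$\sigma\ge\beta_G^*$.
\end{theorem}

The main term in (i) is of the kind described in (ii). So is any series of
residues over the poles of $\zeta_\cL$, with finitely many further terms
$\e^{d-\nu}(\log\e)^n$ added. Thus $\beta_G^*$ is the exact error exponent of
the tiling.

\subsection{Local formulas}
Fix a closed ball $\mathbb B$ which contains $O$ and the $1$-neighborhood of
$F$, and which is mapped into itself by each $\Phi_i$. For $\alpha>0$ and
$k=\lceil\alpha\rceil-1$, let $C^\alpha=C^{k,\alpha-k}(\mathbb B)$ be the
H\"older space, with norm $\|\cdot\|_\alpha$. Put
\[
 V(U,\e;\phi)=\int_{U_{-\e}}\phi\,dz,\qquad
 Z(s;\phi)=\int_T\phi\,\delta_T^{\,s-d}\,dz .
\]
Let $O_i^{(l)}$ be the map $\psi\mapsto\psi\circ O_i$ on homogeneous polynomials
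of degree $l$, and let
\[
 \Delta_\alpha(s)=\prod_{0\le l<\alpha}
 \det\Bigl(I-\sum_ir_i^{s+l}O_i^{(l)}\Bigr).
\]

\begin{theorem}[Local tube formula]\label{thm:local}
Let $\cT$ be a self-similar tiling. Let $h$ and $\beta$ be such that
$|H_hV(G,\cdot\,;\phi)(\e)|\le K\|\phi\|_\alpha\e^{d-\beta}$ for all
$\phi\in C^\alpha$ and $\e\le1$. (For every generator, one may take $h=1$ and
any $\beta>D_G$.) Then $Z(\cdot\,;\phi)$ is meromorphic for
$\Re s>\max(\beta,D-\alpha)$, and its poles are zeros of $h\Delta_\alpha$.

If $\max(\beta,D-\alpha)<\sigma_1<\sigma<d$, there are a screen in
$\sigma_1\le\Re s\le\sigma$ and heights $T_n$, both independent of $\phi$, such
that for $\e\le1$,
\begin{equation}\label{eq:local}
 V(T,\e;\phi)=\sum_{\omega}
 \res\Bigl(\frac{\e^{d-s}}{d-s}Z(s;\phi);\omega\Bigr)
 +O\bigl(\|\phi\|_\alpha\,\e^{d-\sigma}\bigr).
\end{equation}
The sum runs over the poles of $Z(\cdot\,;\phi)$ in $W$.
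\end{theorem}

The coefficients in \eqref{eq:local} are bounded linear functionals on
$C^\alpha$. They play the role of the curvature distributions proposed in
\cite[Section~8.6]{LPW}.

\begin{prop}\label{prop:curv}
\emph{(i)} Let $\alpha\le1$, and let $\omega$ be a simple pole of $\zeta_\cL$
with $\Re\omega>\max(D_G,D-\alpha)$. Its term in \eqref{eq:local} is
$c_\omega m_\omega(\phi)\e^{d-\omega}$, where
\[
 m_\omega(\phi)=\lim_{n\to\infty}\sum_{|w|=n}r_w^\omega\,\phi(\Phi_wz)
 \qquad\text{for any }z\in F .
\]
If $\Re\omega=D$, then $m_\omega$ is a probability measure. If $\Re\omega<D$ and
the sets $\Phi_i(F)$ are disjoint, then $m_\omega$ is not a measure.

\emph{(ii)} For every self-similar tiling and every $\alpha>0$, there is
$\phi\in C^\alpha$ such that $Z(\cdot\,;\phi)$ has no meromorphic continuation
to a neighborhood of $D-\alpha$.
\end{prop}

For a compact set $A$, write $A_\e=\{z:0<\dist(z,A)\le\e\}$.

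\begin{cor}[Self-similar sets]\label{cor:sets}
Suppose that $\lambda_d\bigl((\Phi_iF)_\e\cap(\Phi_jF)_\e\bigr)=O(\e^{d-\beta})$
for all $i\ne j$. This always holds for some $\beta<D$, and it holds for all
$\beta$ if the sets $\Phi_i(F)$ are disjoint. Then the conclusions of
Theorem~\ref{thm:local} hold with $h=1$, with $\int_{F_\e}\phi\,dz$ in place of
$V(T,\e;\phi)$, and with $Z(s;\phi)=\int_{F_1}\phi\,\dist(z,F)^{s-d}dz$.
\end{cor}

No compatibility between $F$ and a tiling is needed here. The choice $\phi=1$
gives a pointwise tube formula for $\lambda_d(F_\e)$.

\section{Examples}\label{sec:ex}

\subsection{Subanalytic generators}
Let $G$ be bounded, open and subanalytic in $\R^d$. By \cite{CLR}, $V(G,\e)$ is
a polynomial in subanalytic functions of $\e$ and their logarithms. Such
functions have Puiseux expansions at $0$, so $\beta_G=-\infty$. Thus
\eqref{eq:threshold} is no restriction for polyhedra, for semialgebraic domains
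with cusps, or for the generator of the Cantor carpet in
\cite[Section~6.1]{LPW}.

\subsection{One generator, two strings}
The generator built in Section~\ref{sec:pfsharp} has $D_G=d-\frac12$ and
$\beta_G\le d-\frac58$. With any self-similar string, Theorem~\ref{thm:tiling}
gives the error $O(\e^{d-\sigma})$ for all $\sigma\in(d-\frac58,d)$. For each
$\sigma\in(d-\frac58,d-\frac{19}{32})$, Section~\ref{sec:pfsharp} gives a
string, languid of order $0$ on the line $\Re s=\sigma$, for which this estimate
fails.

\subsection{The ternary Cantor set}
For smooth $\phi$, Corollary~\ref{cor:sets} expands $\int_{F_\e}\phi$ to all
orders. The possible exponents are
$\omega=\log_32-l+2\pi\ii n/\log3$, with integers $l\ge0$ and $n$. Those with
$l\ge1$ are invisible in the global formula.

\section{Proofs of the main results}\label{sec:proofs}

Throughout, $x=\log(1/\e)$ and $\hat f(s)=\int e^{-sx}f(x)\,dx$, with the same
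notation for measures. The letter $K$ denotes constants which may change from
line to line. For $U=G$ or $U=T$, put
\[
 v_U(x)=e^{dx}V(U,e^{-x}),\qquad u_U(x)=v_U(x)-\lambda_d(U)e^{dx}.
\]
The function $u_U$ vanishes on a left half-line and is $O(e^{dx})$. Let $\eta$
be the sum of the unit masses at the points $\log(1/\ell_j)$. By
\eqref{eq:spray} and Fubini's theorem, for $\Re s>d$,
\[
 u_T=\eta*u_G,\qquad \hat\eta=\zeta_\cL,\qquad
 \hat u_G(s)=\frac{\zeta_G(s)}{d-s},\qquad
 e^{sx}\hat u_T(s)=e^{dx}\zeta_\cT(\e,s).
\]
The product $\zeta_\cL\zeta_G$ is bounded for $d<\Re s<d+1$, and it tends to
$\lambda_d(T)$ as $s\downarrow d$. So its continuation has no pole on $\Re s=d$,
and the residue of $e^{sx}\hat u_T(s)$ at $d$ is $-\lambda_d(T)e^{dx}$.
Therefore \eqref{eq:tube} is equivalent to
\begin{equation}\label{eq:log}
 u_T(x)=\sum_{\omega\in W}\res\bigl(e^{sx}\hat u_T(s);\omega\bigr)+e^{dx}\cR(e^{-x}).
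\end{equation}

\subsection{Proof of Theorem~\ref{thm:spray}}
The only geometric input is a property of parallel volumes due to Kneser
\cite{Kne} and Stach\'o \cite{Sta}. We include its short proof.

\begin{lemma}\label{lem:kneser}
Let $A\subset\R^d$ be closed and nonempty, let $\delta=\dist(\cdot,A)$, and
suppose that $V(\e)=\lambda_d\{0<\delta\le\e\}$ is finite for all $\e$. Then
$v(x)=e^{dx}V(e^{-x})$ is locally Lipschitz. It satisfies $0\le v'\le dv$ almost
everywhere, and $v''\le d^2v$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $p(z)$ be a point of $A$ nearest to $z$. Then
$\langle p(z)-p(z'),z-z'\rangle\ge0$. For $t>1$, the map
$z\mapsto p(z)+(z-p(z))/t$ therefore has a $t$-Lipschitz inverse, and it divides
$\delta$ by $t$. Hence the Stieltjes measure $m$ of $V$ satisfies
$m(tE)\le t^dm(E)$ for Borel sets $E\subset(0,\infty)$. In the variable
$\log r$, the measure $r^{-d}m$ thus decreases under translation, so it has a
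nonincreasing density. This means that $V(\e)=\int_0^\e r^{d-1}a(r)\,dr$ with
$a\ge0$ nonincreasing. Now $v'=dv-a(e^{-x})$, where $0\le a(e^{-x})\le dv$ and
$a(e^{-x})$ is nondecreasing in $x$. The claims follow.
\end{proof}

Put $\tau_\gamma=(1+2\gamma)/4$. Fix a smooth function $\chi_0$ which equals $0$
for $x\le0$ and $1$ for $x\ge1$. An \emph{exponential polynomial} is a finite
linear combination of functions $x^ne^{\nu x}$.

\begin{lemma}\label{lem:decay}
Let $\beta\le b$ and $u=\chi_0q+\rho$, where $q$ is an exponential polynomial.
Suppose that $\rho$ is real, locally Lipschitz and zero on a left half-line, and
that
\[
 |\rho|\le Ke^{\beta x},\qquad |\rho'|\le Ke^{bx},\qquad \rho''\le Ke^{bx}.
\]
Then $\hat u$ is meromorphic for $\Re s>\beta$, with finitely many poles. If
$0\le\gamma<1$ and $(1-\tau_\gamma)\beta+\tau_\gamma b<\sigma_1<d$, then for
large $k_0$,
\begin{equation}\label{eq:summable}
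 \sum_{|k|\ge k_0}|k|^\gamma
 \max\bigl\{|\hat u(s)|:\sigma_1\le\Re s\le d+1,\ |\Im s-k|\le1\bigr\}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Some nonzero differential operator with constant coefficients maps $\chi_0q$
into $C_c^\infty$. So $\widehat{\chi_0q}$ has finitely many poles and decays
rapidly in vertical strips. The function $\hat\rho$ is holomorphic for
$\Re s>\beta$, and it remains to estimate it.

Choose $\tau\in(\tau_\gamma,\frac34]$ and $\sigma_0$ with
$(1-\tau)\beta+\tau b<\sigma_0<\sigma_1$. Take a nonnegative
$\chi\in C_c^\infty((-1,1))$ with $\sum_n\chi(x-n)=1$. For
$\xi\in[\sigma_0,d+2]$, put $f_n(x)=\chi(x-n)e^{-\xi x}\rho(x)$. Only finitely
many $f_n$ with $n<0$ are nonzero, and uniformly in $\xi$,
\[
 |f_n|\le a:=Ke^{(\beta-\xi)n},\qquad f_n''\le B:=Ke^{(b-\xi)n}.
\]
The measure $f_n''$ has integral $0$ and is supported in an interval of length
$2$, so its total variation is at most $4B$. Moreover,
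\[
 -a\le f_n(x\pm y)\le a\pm yf_n'(x)+By^2/2
\]
for $y>0$. Taking $y=2\sqrt{a/B}$ gives $|f_n'|\le2\sqrt{aB}$.

The second difference $g=f_n(\cdot+y)-2f_n+f_n(\cdot-y)$, $0<y\le1$, therefore
satisfies $\|g\|_1\le4By^2$ and $\|g\|_\infty\le4\min(a,y\sqrt{aB})$. Its
support has bounded length, so
\[
 \|g\|_2\le K\min\bigl(a,\;y^{3/2}a^{1/4}B^{3/4}\bigr)\le Ka^{1-\tau}B^\tau y^{2\tau}.
\]
Let $H\ge1$ and $y=1/H$. For $H\le|t|\le2H$ we have $2-2\cos yt\ge2-2\cos1$. By
Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
 \int_{H\le|t|\le2H}|\hat f_n(\ii t)|\,dt
 \le KH^{1/2-2\tau}e^{((1-\tau)\beta+\tau b-\xi)n}.
\]
We sum over $n$ and over dyadic $H$, using $\gamma+\frac12<2\tau$. This gives
$\int(1+|t|)^\gamma|\hat\rho(\xi+\ii t)|\,dt\le K$, uniformly in $\xi$. Finally,
$|\hat\rho(s)|$ is at most the mean of $|\hat\rho|$ over a small disk of fixed
radius about $s$. This proves \eqref{eq:summable}.
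\end{proof}

\begin{lemma}\label{lem:contour}
Let $\cL$ be languid of order $\gamma$ for $S$, with $\sup S<d$. Let $u$ be as
in Lemma~\ref{lem:decay}, with $\sigma_1=\inf S$. Suppose that $u=O(e^{dx})$ and
that $\hat u$ has no pole on $S$. Then
\[
 (\eta*u)(x)=\sum_{\omega\in W}\res\bigl(e^{sx}\zeta_\cL(s)\hat u(s);\omega\bigr)
 +\frac1{2\pi\ii}\int_Se^{sx}\zeta_\cL(s)\hat u(s)\,ds .
\]
The integral converges absolutely and is $O(e^{x\sup S})$ for $x\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:summable}, the function $\zeta_\cL\hat u$ is integrable on the line
$\Re s=d+1$ and on $S$. It also tends to $0$ uniformly on the horizontal
segments which join these curves at the heights $T_n$. Apply Fourier inversion
to the continuous function $\eta*u$ on the line $\Re s=d+1$, and then the
residue theorem.
\end{proof}

To prove Theorem~\ref{thm:spray}, choose $\beta>\beta_G$ and $b>D_G$ with
$\beta\le b$ and $(1-\tau_\gamma)\beta+\tau_\gamma b<\inf S$. Then
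$v_G=q_0+O(e^{\beta x})$ as $x\to\infty$, for a real exponential polynomial
$q_0$. Since $v_G=O(e^{bx})$, we also have $q_0=O(e^{bx})$. The same bound holds
for $q_0'$ and $q_0''$, which lie in the finite-dimensional span of the
translates of $q_0$. By Lemma~\ref{lem:kneser}, the function
\[
 \rho=u_G-\chi_0\cdot\bigl(q_0-\lambda_d(G)e^{dx}\bigr)
\]
satisfies the hypotheses of Lemma~\ref{lem:decay}. This gives the continuation
of $\zeta_G$, and Lemma~\ref{lem:contour} with $u=u_G$ gives \eqref{eq:log} with
the stated error term. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:pfsharp}
We put the same oscillating pattern into the generator and, in reverse order,
into the string. We use the Rudin--Shapiro signs $\epsilon_j=\pm1$, which
satisfy $|\sum_{0\le j<M}\epsilon_je^{\ii jt}|\le5\sqrt M$ for all $M\ge1$ and
all real $t$ \cite{Rud}. Fix $\tau'\in(\tau,\tau_\gamma)$ and set
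\[
 \beta=d-\tfrac58,\quad b=d-\tfrac12,\quad D=d-\tfrac14,\quad
 \sigma=\beta+\tfrac{\tau'}8,\quad \kappa=\tau_\gamma-\tau'>0 .
\]
For $n\ge n_0$, with $n_0$ large, let $N_n=2^{n!}$, $L_n=\log N_n$ and
$y_n=16L_n$.

\subsubsection{The generator}
Take a real $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(0)=1$, and a
small $c>0$. Define
\[
 \rho(x)=c\sum_ne^{\beta y_n}\sum_{0\le j<N_n}\epsilon_j\,\chi\bigl(N_n(x-y_n)-j\bigr).
\]
Since $N_n^2=e^{(b-\beta)y_n}$, we have $|\rho|\le Kce^{\beta x}$ and
$|\rho'|+|\rho''|\le Kce^{bx}$. Put
$\widetilde V(\e)=\e^{1/2}+\e^d\rho(\log(1/\e))$. For small $c$ we have
$\widetilde V'\asymp\e^{-1/2}$ and $\widetilde V''<0$. Define $g_k$ for $k\ge1$
by $\widetilde V'(g_k)=2k$. Then $g_k\asymp k^{-2}$ and
$2\#\{k:g_k\ge r\}=\widetilde V'(r)+O(1)$. Integration in $r$ gives
\[
 2\sum_k\min(\e,g_k)=\widetilde V(\e)+O(\e).
\]

Let $E=\{0\}\cup\{2\sum_{k\ge n}g_k:n\ge1\}$. Let $G$ be a large open ball with
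the compact set $E\times[0,1]^{d-1}$ removed. It is connected if $d\ge2$. For
small $\e$, the part of $G_{-\e}$ inside the box $[0,\max E]\times[0,1]^{d-1}$
has volume $2\sum_k\min(\e,g_k)$. The rest has volume $O(\e)$. Thus
\begin{equation}\label{eq:vG}
 v_G(x)=e^{bx}+\rho(x)+O(e^{(d-1)x}).
\end{equation}
In particular $D_G=b$ and $\beta_G\le\beta$, so that
$\sigma>(1-\tau)\beta_G+\tau D_G$. The only pole of $\zeta_G$ in $\Re s>\beta$
is $b$, and $b>\sigma$.

\subsubsection{The string}
Let $[y]$ denote the unit mass at $y$, and let $w=(\log2)/D$. Put
\[
 \mu=[0]+\sum_n\sum_{0\le j<2N_n}\Bigl[3L_n-\frac j{2N_n}\Bigr],\qquad
 \eta_1=\mu*\sum_{k\ge0}2^k[kw].
\]
Since $3\beta>1$, we have $\hat\mu(\beta)<\infty$. Let $k_n$ be the least
integer for which $x_n:=3L_n+k_nw\ge16dL_n$. Define
\[
 p_n=\sum_{0\le j<N_n}\epsilon_j
 \Bigl(\Bigl[x_n-\frac j{N_n}\Bigr]-\Bigl[x_n-\frac{j+1/2}{N_n}\Bigr]\Bigr),
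 \qquad A_n=\bigl\lfloor N_n^{\gamma-1/2-\kappa}e^{\sigma x_n}\bigr\rfloor,
\]
and $p=\sum_nA_np_n$. Note that $A_n\to\infty$, since
$e^{\sigma x_n}\ge N_n^6$. Each atom of $p_n$ has $\eta_1$-mass at least
$2^{k_n}=e^{D(x_n-3L_n)}$. This is at least $A_n$, because
$(D-\sigma)x_n\ge4dL_n\ge(3D+\frac12)L_n$. Hence $\eta=\eta_1+p$ is an
integer-valued measure with $0\le\eta\le2\eta_1$. It defines a fractal string
with $\ell_1=1$ and $\zeta_\cL(d)<\infty$. Let $\cT$ be a spray with this string
and generator $G$.

For $0\le\Re s\le d+1$, partial summation gives
$|\sum_j\epsilon_je^{sj/N_n}|\le KN_n^{1/2}$. Also
$|1-e^{s/(2N_n)}|\le K\min(1,|s|/N_n)\le K(|s|/N_n)^\gamma$. Therefore
\[
 |A_n\hat p_n(s)|\le KN_n^{-\kappa}e^{(\sigma-\Re s)x_n}|s|^\gamma .
\]
So $\hat p$ is holomorphic for $\Re s>\sigma-\kappa/(16d)$, and it is
$O(|s|^\gamma)$ for $\Re s\ge\sigma$. It follows that
\[
 \zeta_\cL(s)=\frac{\hat\mu(s)}{1-2e^{-ws}}+\hat p(s)
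\]
is languid of order $\gamma$ for the line $\Re s=\sigma$, with heights
$T_n=(2n+1)\pi/w$.

\subsubsection{The error term}
With $u_1=u_G-\rho$, we have
\[
 u_T=\eta*u_1+\eta_1*\rho+p*\rho .
\]
By \eqref{eq:vG} and Lemma~\ref{lem:kneser}, the function $u_1$ satisfies the
hypotheses of Lemma~\ref{lem:decay} with $d-1$ in place of $\beta$. We have
$(1-\tau_\gamma)(d-1)+\tau_\gamma b<d-\frac58<\sigma$. By
Lemma~\ref{lem:contour}, the first summand equals its residue series up to
$O(e^{\sigma x})$.

The second summand is $\sum_{k\ge0}2^kf(x-kw)$, where $f=\mu*\rho$ satisfies
$f=O(e^{\beta x})$ and $f'=O(e^{bx})$. Since $\beta<b<D$, extending the sum to
all $k\in\Z$ changes it by $O(e^{\beta x})$. The extended sum is $e^{Dx}$ times
a $w$-periodic Lipschitz function, with Fourier coefficients
$w^{-1}\hat f(D+2\pi\ii n/w)$. Its Fourier series converges, and it yields
exactly the residue series of $e^{sx}\hat\eta_1(s)\hat\rho(s)$.

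The transform $\hat p\hat\rho$ of the third summand has no pole in the window.
Thus the series in \eqref{eq:log} converges, and
\[
 e^{dx}\cR(e^{-x})=(p*\rho)(x)+O(e^{\sigma x}).
\]
Since $L_{n+1}/L_n\to\infty$, only the $n$th blocks of $p$ and $\rho$ contribute
at the point $x_n+y_n$. Using $(\sigma-\beta)y_n=2\tau'L_n$, we find
\[
 (p*\rho)(x_n+y_n)=cA_nN_ne^{\beta y_n}
 \asymp N_n^{\gamma+1/2-\kappa-2\tau'}e^{\sigma(x_n+y_n)}
 =N_n^{\kappa}e^{\sigma(x_n+y_n)} .
\]
So $\cR(\e)$ is not $O(\e^{d-\sigma})$. \qed

\subsection{A screen for scaling equations}
The results of Section~\ref{sec:tiling} rest on the next proposition. We
assemble the screen from finitely many pieces, selected by an orbit on a torus.
The screen integral is then controlled through cancellation rather than absolute
convergence. Choosing contours locally in a compact parameter space is an idea
borrowed from H\"ormander's construction of fundamental solutions
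\cite[Section~7.3]{Hor}.

Let $X$ be a complex Banach space, let $w\in[0,\infty)^m$, and let $P$ be a
polynomial in $m$ variables whose coefficients are bounded operators on $X$. For
$\theta\in\mathbb T^m=(\R/2\pi\Z)^m$, put
\[
 M(\theta,s)=P\bigl(e^{-\ii\theta_1-w_1s},\dots,e^{-\ii\theta_m-w_ms}\bigr),
 \qquad M(s)=M(0,s).
\]
Then $M(\theta,s+\ii t)=M(\theta+tw,s)$. Let $\mathsf S_j$ be the translation
$u\mapsto u(\cdot-w_j)$.

\begin{prop}\label{prop:screen}
Let $\beta<\sigma_1<\sigma<d$. Suppose that for every $\theta$, the inverse
$M(\theta,\cdot)^{-1}$ exists off a discrete subset of $\{\Re s>\beta\}$ and is
meromorphic in this half-plane. Then there are a screen $S$ in
$\sigma_1\le\Re s\le\sigma$ and heights $T_n\in(n,n+1)$ with the following
property.

Let $u:\R\to X$ vanish on a left half-line, and put
$\rho=P(\mathsf S_1,\dots,\mathsf S_m)u$. Suppose that
\[
 \|u(x+y)-u(x)\|\le Kye^{dx}\quad(0\le y\le1),\qquad \|\rho(x)\|\le Ke^{\beta x}.
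\]
Then $\hat u=M^{-1}\hat\rho$ is meromorphic for $\Re s>\beta$, and
\[
 u(x)=\sum_{\omega\in W}\res\bigl(e^{sx}\hat u(s);\omega\bigr)+R(x),
\]
where the series converges weakly in $X$, and $\|R(x)\|\le K'e^{\sigma x}$ for
$x\ge0$.
\end{prop}

\begin{proof}
\emph{Step 1: boxes.} Call $a\in\mathbb T$ \emph{admissible} for the index $j$
if there is $c>0$ with $\dist(nw_j-a,2\pi\Z)\ge c(1+|n|)^{-2}$ for all $n\in\Z$.
By the Borel--Cantelli lemma, almost every $a$ is admissible. If $a$ is
admissible, then so is $a-w_j$. A \emph{box} is a product of half-open arcs with
admissible endpoints. Boxes are preserved by translation by $-w$. The torus, and
any intersection of two boxes, can be cut into finitely many boxes of
arbitrarily small diameter.

Let $C$ be a box and $H\ge2$. At the points $nw_j$ with $|n|\le2H$, the
indicator of the $j$th side of $C$ equals its moving average over arcs of length
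$c'H^{-2}$. The $k$th Fourier coefficient of this average is
$O(\min(|k|^{-1},H^2k^{-2}))$ for $k\ne0$, so these coefficients have absolute
sum $O(\log H)$. Multiplying over $j$, we get
\begin{equation}\label{eq:box}
 \mathbf 1_C(nw)=\sum_{k\in\Z^m}b_ke^{\ii nk\cdot w}\quad(|n|\le2H),
 \qquad \sum_k|b_k|\le K\log^mH .
\end{equation}

\emph{Step 2: the screen.} Let $I=[\sigma_1,\sigma]$. For each $\theta$ there is
$z\in I$ such that $M(\theta,z)$ is invertible, and this persists for nearby
$\theta$. By compactness, we can partition $\mathbb T^m$ into finitely many
boxes $B$ and choose $z_B\in I$ so that $M(\theta,z_B)$ is invertible for all
$\theta\in\overline B$.

Take two of these boxes, $B$ and $B'$, and a point $\theta$ in the closure of
$B\cap(B'-w)$. Then $M(\theta,\cdot)$ is invertible at $z_B$ and at
$z_{B'}+\ii$. It has finitely many singular points in $I+\ii[0,1]$. For all but
finitely many $z\in I$, the polygonal path with vertices $z_B$, $z+\ii/2$,
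$z_{B'}+\ii$ avoids them. This again persists for nearby $\theta$. So we can cut
$B\cap(B'-w)$ into finitely many boxes $C$, each with such a path $\Gamma_C$, so
that $M$ is invertible on $\overline C\times\Gamma_C$.

The boxes $C$ partition the torus. Let $C(n)$ be the one containing $nw$. By
construction, the paths $\Gamma_{C(n)}+\ii n$, $n\in\Z$, join end to end. They
form a screen $S$ on which $M^{-1}$ is bounded.

Similarly, for each $\theta$ there is $t\in(0,1)$ such that $M(\theta,\cdot)$ is
invertible on the segment $[\sigma_1,d+1]+\ii t$. Compactness gives heights
$T_n\in(n,n+1)$ such that $M^{-1}$ is uniformly bounded on the segments
$[\sigma_1,d+1]+\ii T_n$.

\emph{Step 3: the multiplier.} Choose a smooth function $\chi_C$ which equals
$1$ on $\overline C$ and is supported so close to $\overline C$ that $M$ is
invertible on $\operatorname{supp}\chi_C\times\Gamma_C$. Then
$\chi_C(\theta)M(\theta,s)^{-1}$ is smooth in $\theta$. Its Fourier coefficients
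are thus summable in norm, uniformly for $s\in\Gamma_C$. Combining this with
\eqref{eq:box}, we obtain, for $s\in\Gamma_C$ and $|n|\le2H$,
\begin{equation}\label{eq:mult}
 \mathbf 1_C(nw)M(s+\ii n)^{-1}=\sum_{k\in\Z^m}B_k(s)e^{\ii nk\cdot w},
 \qquad \sum_k\|B_k(s)\|\le K\log^mH .
\end{equation}
(The left side is read as $0$ when $nw\notin C$.)

\emph{Step 4: the data.} Choose $\nu\in(0,1)$ with
$\beta'=(1-\nu)\beta+\nu d<\sigma_1$. The function $\rho$ inherits the Lipschitz
bound of $u$. Interpolating with its size bound gives
$\|\rho(x+y)-\rho(x)\|\le Ky^\nu e^{\beta'x}$ for $0\le y\le1$. Consequently
$\hat\rho(s)\to0$ as $|\Im s|\to\infty$, uniformly for
$\sigma_1\le\Re s\le d+1$. Also, the $2\pi$-periodic function
\[
 \rho_s(y)=\sum_{k\in\Z}e^{-s(y+2\pi k)}\rho(y+2\pi k)
\]
is $\nu$-H\"older, uniformly for $s\in I+\ii[0,1]$. Its Fourier coefficients are
$\hat\rho(s+\ii n)/2\pi$.

The $n$th Fourier partial sum of a scalar $\nu$-H\"older function approximates
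it uniformly within $Kn^{-\nu}\log n$ times its H\"older constant
\cite[Chapter~II]{Zyg}. Apply this to the real and imaginary parts of $\rho_s$
composed with functionals of norm one. For every interval $J$ of integers
contained in $[H,2H]$ or in $[-2H,-H]$, and all real $y$, we get
\begin{equation}\label{eq:jackson}
 \Bigl\|\sum_{n\in J}\hat\rho(s+\ii n)e^{\ii ny}\Bigr\|\le KH^{-\nu}\log H .
\end{equation}

\emph{Step 5: the integral over the screen.} The integral of
$e^{sx}M(s)^{-1}\hat\rho(s)$ over the pieces of $S$ with indices $n\in J$ is
\[
 \sum_C\int_{\Gamma_C}e^{sx}\sum_{n\in J}\mathbf 1_C(nw)M(s+\ii n)^{-1}
 \hat\rho(s+\ii n)e^{\ii nx}\,ds .
\]
Insert \eqref{eq:mult}, and use \eqref{eq:jackson} with $y=x+k\cdot w$. The norm
of this expression is then at most
\[
 K\max(e^{\sigma x},e^{\sigma_1x})\,H^{-\nu}\log^{m+1}H .
\]
This bound is summable over dyadic $H$. So the integrals over
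$S\cap\{|\Im s|\le n\}$ converge to a limit $2\pi\ii R(x)$, and
$\|R(x)\|\le K'e^{\sigma x}$ for $x\ge0$. Since $\hat\rho\to0$, truncating at
the heights $T_{\pm n}$ gives the same limit.

Finally, $e^{-(d+1)x}u(x)$ is integrable and Lipschitz. After applying a
functional, Fourier inversion recovers $u(x)$ from the truncated integrals over
$\Re s=d+1$. The integrals over the horizontal segments at the heights
$T_{\pm n}$ tend to $0$, because $M^{-1}$ is bounded there and $\hat\rho\to0$.
The residue theorem completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiling}}
Put $w_i=\log(1/r_i)$. By \eqref{eq:spray},
\begin{equation}\label{eq:renewal}
 u_T(x)-\sum_iu_T(x-w_i)=u_G(x).
\end{equation}
Choose $\beta\in(\beta_G^*,\sigma_1)$ and $h(s)=\sum_ka_kq_k^s$ with
$H_hV(G,\cdot)=O(\e^{d-\beta})$. We apply Proposition~\ref{prop:screen} with
$X=\C$, $u=u_T$ and
\[
 M(s)=(1-e^{d-s})\,h(s)\Bigl(1-\sum_ir_i^s\Bigr),
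\]
giving each of $e^{-s}$, $q_k^s$ and $r_i^s$ its own variable in $P$. For every
$\theta$, each of the three factors of $M(\theta,\cdot)$ is an entire function
which does not vanish identically. For the middle factor this holds because the
$q_k$ are distinct.

The Lipschitz bound for $u_T$ follows from Lemma~\ref{lem:kneser}. By
\eqref{eq:renewal}, the operator corresponding to the last two factors sends
$u_T$ to
\[
 e^{dx}\bigl((H_hV(G,\cdot))(e^{-x})-h(d)\lambda_d(G)\bigr).
\]
The operator corresponding to the first factor annihilates $e^{dx}$. Hence
$\rho=O(e^{\beta x})$. The proposition gives \eqref{eq:log} with the required
error, together with the continuation of
$\zeta_G(s)=(d-s)(1-\sum_ir_i^s)\hat u_T(s)$. This proves (i). It also shows
that the poles of $\hat u_T$, counted with multiplicity, are zeros of the
Dirichlet polynomial $M$.

In (ii), the operator $H_h$ annihilates the main term $P(\e)$ for small $\e$.
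Thus $H_hV(\cT,\cdot)=O(\e^{d-\sigma})$. Now
$V(G,\e)=V(\cT,\e)-\sum_ir_i^dV(\cT,\e/r_i)$, and $H_h$ commutes with dilations.
So $H_hV(G,\cdot)=O(\e^{d-\sigma})$, and $\sigma\ge\beta_G^*$. \qed

\subsection{Proofs of the local results}

\subsubsection{Proof of Theorem~\ref{thm:local}}
Let $U_i\phi=\phi\circ\Phi_i$ and
$L_{\theta,s}=\sum_ie^{-\ii\theta_i}r_i^sU_i$, and write $L_s=L_{0,s}$. Let
$[\phi]_\alpha$ be the $(\alpha-k)$-H\"older seminorm of the $k$th derivative of
$\phi$, measured in the Euclidean norm on tensors. Then
$[U_i\phi]_\alpha\le r_i^\alpha[\phi]_\alpha$.

The kernel of this seminorm is the space $\Pi$ of polynomials of degree at most
$k$. It is finite-dimensional and invariant under the $U_i$. On the quotient
$C^\alpha/\Pi$, the operator $L_{\theta,s}$ has norm at most
$\sum_ir_i^{\Re s+\alpha}$, which is less than $1$ for $\Re s>D-\alpha$. On
$\Pi$, the determinant of $I-L_{\theta,s}$ is entire in $s$ and tends to $1$ as
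$\Re s\to\infty$. For $\theta=0$ it equals $\Delta_\alpha(s)$, as one sees by
filtering $\Pi$ by degree. Since $I-L_{\theta,s}$ is block triangular, its
inverse is meromorphic for $\Re s>D-\alpha$, with poles only at the zeros of
this determinant.

Let $X$ be the dual of $C^\alpha$. For $U=G$ or $U=T$, define
$u_U(x)\in X$ by
\[
 u_U(x)(\phi)=-e^{dx}\int_{U\setminus U_{-\e}}\phi\,dz,\qquad \e=e^{-x}.
\]
Since $T$ is the disjoint union of $G$ and the sets $\Phi_i(T)$, we have
$u_T(x)-\sum_iU_i^*u_T(x-w_i)=u_G(x)$. The sets $T_{-\e}$ increase with $\e$. So
the total variation of an increment of $\mathbf 1_{T_{-\e}}dz$ is the
corresponding increment of $V(T,\e)$, and Lemma~\ref{lem:kneser} gives the
Lipschitz bound for $u_T$.

We now apply Proposition~\ref{prop:screen} exactly as before, with
$\max(\beta,D-\alpha)$ in place of $\beta$ and with
\[
 M(s)=(1-e^{d-s})\,h(s)\,(I-L_s^*).
\]
Here $\hat u_T(s)(\phi)=Z(s;\phi)/(d-s)$. The function $Z$ is bounded for
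$d<\Re s<d+1$, so the zeros of the first factor give no poles of $Z$. The
residue at $d$ cancels the term $\int_T\phi$, as in \eqref{eq:log}. \qed

\subsubsection{Proof of Proposition~\ref{prop:curv}}
(i) We have $L_\omega1=1$ and $[L_\omega^n\phi]_\alpha\le q^n[\phi]_\alpha$ with
$q<1$. Hence $L_\omega^{n+1}\phi-L_\omega^n\phi=O(q^n)$, and $L_\omega^n\phi$
converges to a constant $m_\omega(\phi)$. Clearly
$m_\omega\circ L_\omega=m_\omega$ and $m_\omega(1)=1$.

By the triangular form above,
$(I-L_s)^{-1}\phi=\psi_s+a(s)\zeta_\cL(s)$, where the function $\psi_s$ and the
scalar $a(s)$ are holomorphic in $s$. Thus $\phi=(I-L_s)\psi_s+a(s)$. Applying
$m_\omega$ at $s=\omega$ gives $a(\omega)=m_\omega(\phi)$. Since
\[
 Z(s;\phi)=\int_G\delta_G^{\,s-d}\,(I-L_s)^{-1}\phi\,dz,
\]
the residue is as claimed.

If $\Re\omega=D$, then $\sum_ir_i^\omega=1=\sum_i|r_i^\omega|$ forces
$r_i^\omega=r_i^D$. So $m_\omega$ is a probability measure. Suppose instead that
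the sets $\Phi_i(F)$ are disjoint and that $m_\omega$ is a measure. It is
supported on $F$ and equals $\sum_ir_i^\omega(\Phi_i)_*m_\omega$. Taking total
variations gives $\sum_ir_i^{\Re\omega}=1$, that is, $\Re\omega=D$.

(ii) Take a nonzero, nonnegative $\psi\in C_c^\infty(G)$. Put
$a_w=(1+\log(1/r_w))^{-2}$ and
$\phi=\sum_wa_wr_w^\alpha\,\psi\circ\Phi_w^{-1}$. The summands have disjoint
supports and uniformly bounded H\"older seminorms, and their $C^k$ norms tend to
$0$. So $\phi\in C^\alpha$, and
\[
 Z(s;\phi)=\Bigl(\int_G\psi\,\delta_G^{\,s-d}dz\Bigr)\sum_wa_wr_w^{s+\alpha}.
\]
The first factor is entire, and positive on $\R$. The second is a Dirichlet
series with positive coefficients and abscissa of convergence $D-\alpha$, so by
Landau's theorem it is singular at $D-\alpha$. It converges at this point,
because $\sum_{|w|=n}r_w^D=1$ and $a_w=O(|w|^{-2})$. The singularity is
therefore not a pole. \qed

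\subsubsection{Proof of Corollary~\ref{cor:sets}}
Put $u(x)(\phi)=-e^{dx}\int_{F_1\setminus F_\e}\phi\,dz$, which vanishes for
$x\le0$. The set $F$ has measure zero. Up to a null set, the function
$\mathbf 1_{F_\e}-\sum_i\mathbf 1_{(\Phi_iF)_\e}$ is supported on the pairwise
intersections of the sets $(\Phi_iF)_\e$. Hence, for large $x$,
\[
 u(x)-\sum_iU_i^*u(x-w_i)=e^{dx}\Lambda+O(e^{\beta x})
\]
with a fixed $\Lambda\in X$. The proof of Theorem~\ref{thm:local} now applies
with $h=1$, using Lemma~\ref{lem:kneser} for $A=F$.

The existence of $\beta<D$ is known (cf.\ \cite{Gat}), and we recall the
argument. By Schief's theorem \cite{Sch}, the set $O$ in the open set condition
can be chosen to meet $F$. Take a nonempty word $v$ with $\Phi_v(F)\subset O$,
and let $c=\dist(\Phi_vF,O^c)>0$. Suppose that $y\in\Phi_i(F)$ lies within $2\e$
of $\Phi_j(F)$, where $j\ne i$. Then $y$ lies within $2\e$ of the complement of
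$\Phi_i(O)$. If an address of $y$ begins with $iwv$, it follows that
$cr_ir_w\le2\e$.

Thus $y$ lies within $K\e$ of $\Phi_i(F')$, where $F'$ is the attractor of the
maps $\Phi_w$ with $|w|=|v|$ and $w\ne v$. The similarity dimension $\beta$ of
this system is less than $D$, and $F'$ can be covered by $O(\e^{-\beta})$ balls
of radius $\e$. The volume estimate follows. \qed

\section{Concluding remarks and future directions}\label{sec:end}

\subsection{Relation to previous results}
In \cite[Section~8.4]{LPW} it is suggested that stronger hypotheses on the
generator should allow one to drop the condition $S(0)<0$.
Theorem~\ref{thm:spray} shows that no hypothesis is needed for screens to the
right of $D_G$, and that a plain asymptotic expansion suffices further to the
left. In contrast with \cite{LRZ}, the growth of $\zeta_G$ is proved rather than
assumed. Theorem~\ref{thm:tiling} and Corollary~\ref{cor:sets} need neither the
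antiderivatives nor the admissibility hypothesis of \cite{HL}. The example of
Section~\ref{sec:pfsharp} shows that languidity of order $0$ alone would not
give Theorem~\ref{thm:tiling}.

\subsection{What remains open}
We have not decided the case of equality in \eqref{eq:threshold}, nor the
endpoint $\sigma=\beta_G^*$ in Theorem~\ref{thm:tiling}. That theorem constructs
a suitable screen in every strip; it does not assert that all screens are
suitable. Our results strengthen the tube formula with error term in
\cite[Theorem~4.1]{LPW}, and we make no new claim about its exact version.
Finally, local formulas for sprays which are not self-similar would require
information on the positions of the tiles, which the string $\cL$ does not
contain.

\end{document}
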